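\documentclass[prd,preprint,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\gh}{\widehat{\Gamma}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbcc}{${\rm BB}\bar c c$}

\begin{document}

\title{Schwinger-Dyson truncations beyond the all-soft limit:\\
exact vertices at finite momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the vertex of two background gluons and a ghost-antighost pair in
the background Landau gauge of SU($N$) Yang-Mills theory. Its value at the point
where all momenta vanish has been used to measure the error of Schwinger-Dyson
truncations. We obtain the complete vertex for a soft ghost pair and arbitrary
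gluon momentum $q$. Its transverse form factor, which the Abelian Slavnov-Taylor
identity leaves free, equals $1+G(q)$, where $G$ is the Kugo-Ojima function. The
untruncated Schwinger-Dyson equation reproduces this result for every $q$. We
also show that the symmetry identities fix the vertex in terms of two-point
functions if and only if both ghosts or both gluons are soft. The new benchmark
reveals that the standard gauge technique, although exact in the all-soft limit,
misses the transverse form factor by about $65\%$ at $4.3$~GeV. We construct a
vertex that is exact wherever the symmetries determine the answer, and a
truncation that supplies its input from the ghost dressing function alone.
\end{abstract}

\maketitle

\section{Introduction}

The Schwinger-Dyson equations (SDEs) of a gauge theory can be solved only after
they have been truncated, and at strong coupling no small parameter controls
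what has been discarded. Green's functions that are known exactly are therefore
valuable, because they allow the error of a truncation to be measured directly.

The background field method (BFM)~\cite{Abbott} is a natural source of such
functions. The gauge field is split into a background part $B$ and a quantum
part $Q$, and the legs of type $B$ obey Abelian Slavnov-Taylor identities
(STIs). Aguilar, Ferreira, Oliveira, and Papavassiliou~\cite{AFOP} used this
property for the vertex \bbcc, which joins two background gluons to a
ghost-antighost pair. They showed that, when all four momenta vanish, the vertex
is its tree-level value times $F^{-1}(0)$, where $F$ is the ghost dressing
function. They recovered this value from the SDE and found errors of $47\%$ and
$24\%$ for two common truncations. The Ward identity for one soft background
gluon, which relates \bbcc\ to derivatives of a three-point vertex, was
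discussed subsequently in~\cite{Patterns}. A recent review of the framework is
given in~\cite{Review}.

A benchmark at a single point cannot test momentum dependence. The method that
produced it also has two limitations. At nonzero gluon momenta the STI does not
determine the transverse part of the vertex. Moreover, the all-soft value follows
from a Taylor expansion in the gluon momentum, and such expansions are in general
displaced by the massless poles that accompany gluon mass generation~\cite{ABFP}.

In this work we remove both limitations. Our main result is that, in the Landau
gauge and for every gluon momentum $q\neq0$,
\be
\gh^{ab}_{\mu\nu}(q,-q,0,0)=\{T^a,T^b\}
\left\{[1+G(q)]\,P_{\mu\nu}(q)+F^{-1}(q)\,\frac{q_\mu q_\nu}{q^2}\right\}.
\label{main}
\ee
Here the last two arguments are the antighost and ghost momenta, $T^a$ are the
adjoint generators, $P_{\mu\nu}(q)=\delta_{\mu\nu}-q_\mu q_\nu/q^2$, and $G$ is
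the Kugo-Ojima function~\cite{KO,GHQ,ABP}. The result of~\cite{AFOP} is the
endpoint $q\to0$. We further show that this line and the line of two soft gluons
exhaust the kinematics in which the symmetry identities fix the vertex. To our
knowledge, neither statement has appeared before.

Our starting point is a known one. In the background Landau gauge the inverse
ghost propagator carries a covariant derivative on each side. This extension of
Taylor's theorem~\cite{Taylor} follows from the local antighost equation of
Grassi, Hurth, and Quadri~\cite{GHQ}, and was stated for nontrivial backgrounds
by Binosi and Quadri~\cite{BQ}. The soft-ghost limit of the three-point vertex
${\rm B}\bar cc$ was obtained in~\cite{ABFP}. That limit involves $F$ only,
since the vertex has no transverse part there.

Section~\ref{sec:back} sets the notation and lists our assumptions.
Equation~(\ref{main}) is derived in Sec.~\ref{sec:exact}, and the completeness of
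the exact results is established in Sec.~\ref{sec:complete}. In
Sec.~\ref{sec:sde} we obtain Eq.~(\ref{main}) from the SDE, and in
Sec.~\ref{sec:errors} we apply it to truncations. Section~\ref{sec:conc} contains
our conclusions, and the Appendix collects two formulas and a one-loop check.

\section{Theoretical background}
\label{sec:back}

We work in four Euclidean dimensions, with a regularization that respects the
symmetries, and we assume that color and charge conjugation are unbroken. With
$(T^a)^{mn}=-if^{amn}$ and $T^dT^d=C_{\rm A}$, define
\be
\cB_\mu=gB^a_\mu T^a,\qquad \cQ_\mu=gQ^a_\mu T^a,\qquad
\Pi_\mu=-i\partial_\mu+\cB_\mu,\qquad \Box=\Pi_\mu\Pi_\mu .
\ee
The background Landau condition is $[\Pi_\mu,\cQ_\mu]=0$. The Faddeev-Popov
operator may therefore be written as
\be
\cM=\Box+V,\qquad V=\Pi_\mu\cQ_\mu=\cQ_\mu\Pi_\mu .
\label{FP}
\ee

Brackets $\langle\cdots\rangle$ denote the average over $Q$ in the background
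$B$, with the source of $Q$ adjusted so that $\langle Q\rangle=0$. The ghost
propagator and its inverse are
\be
\cD[B]=\langle\cM^{-1}\rangle,\qquad \cK[B]=\cD^{-1}[B].
\ee
At $B=0$, $\cD$ reduces to $D(q)=F(q)/q^2$, and the gluon propagator is
$P_{\mu\nu}(q)\Delta(q)$.

The operator $\cK[B]$ generates the one-particle irreducible (1PI) vertices with
one ghost pair and any number of background gluons. Let $t$ and $p$ be the
incoming ghost and antighost momenta, and set $s=-p$. The term of order $n$ in
$\langle s|\cK|t\rangle$ is
\be
\frac{g^n}{n!}\,\gh^{a_1\ldots a_n}_{\mu_1\ldots\mu_n}(q_1,\ldots,q_n,p,t)\,
B^{a_1}_{\mu_1}(q_1)\cdots B^{a_n}_{\mu_n}(q_n),
\ee
where momentum integrations are implied and $\gh$ is a matrix in the ghost
colors $m,n$. The \bbcc\ vertex is $\gh^{ab}_{\mu\nu}(q,r,p,t)$, with tree-level
value $\{T^a,T^b\}\delta_{\mu\nu}$. Since
$\{T^a,T^b\}^{mn}=-(f^{max}f^{bnx}+f^{mbx}f^{anx})$, this is the normalization
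of~\cite{AFOP} with $g_{\mu\nu}\to-\delta_{\mu\nu}$. The Abelian STIs express the
covariance of $\cK[B]$ under gauge transformations of $B$.

We now give a short derivation of the factorization property
of~\cite{GHQ,BQ}. From $V=\cM-\Box$ and $\langle V\rangle=0$ we have
\be
\langle V\cM^{-1}\rangle=1-\Box\cD,\qquad
\langle\cM^{-1}V\rangle=1-\cD\Box,\qquad
\langle V\cM^{-1}V\rangle=\Box\cD\Box-\Box .
\label{three}
\ee
Substitution then shows that
$\cK=\Box-\langle V\cM^{-1}V\rangle+\langle V\cM^{-1}\rangle\,\cK\,
\langle\cM^{-1}V\rangle$. Using the first form of $V$ in Eq.~(\ref{FP}) on the
left and the second on the right, we obtain
\begin{align}
\cK[B]&=\Pi_\alpha\,\cG_{\alpha\beta}[B]\,\Pi_\beta ,\label{fact}\\
\cG_{\alpha\beta}[B]&=\delta_{\alpha\beta}
-\langle\cQ_\alpha\cM^{-1}\cQ_\beta\rangle
+\langle\cQ_\alpha\cM^{-1}\rangle\,\cK\,\langle\cM^{-1}\cQ_\beta\rangle .
\label{Gdef}
\end{align}
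The last term removes the graphs that are reducible along the ghost line, so
$\cG$ is 1PI. It is gauge covariant and obeys
$\cG_{\alpha\beta}^\dagger=\cG_{\beta\alpha}$.

At $B=0$, $\cG-\delta$ is the familiar auxiliary function $\Lambda$ of the
ordinary Landau gauge~\cite{GHQ,ABPR,ABP}:
\be
\cG_{\mu\nu}(q)=[1+G(q)]\,\delta_{\mu\nu}+L(q)\,\frac{q_\mu q_\nu}{q^2},
\qquad F^{-1}(q)=1+G(q)+L(q).
\label{GL}
\ee
The second relation is Eq.~(\ref{fact}) at $B=0$. Renormalization leaves $gB$
unchanged and multiplies both $\cK$ and $\cG$ by the ghost constant $Z_c$, so
Eqs.~(\ref{fact}) and~(\ref{GL}) keep their form. We use the Taylor scheme, in
which the ghost-gluon renormalization constant is unity.

Soft limits require regularity assumptions. We use the following two, both of
which are also made in~\cite{AFOP}.

(A1) When one ghost or antighost momentum tends to zero, the others being nonzero
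and generic, the 1PI functions that it multiplies grow more slowly than its
inverse. This is the hypothesis of Taylor's theorem. Two ghost momenta are sent
to zero one after the other.

(A2) When background momenta tend to zero, at nonzero momentum along the ghost
line, the vertices are continuous. Their limits are then derivatives with respect
to a constant background.

Equation~(\ref{main}) requires only (A1). Assumption (A2) enters only in
statements about soft gluons.

\section{Soft ghost pair: an exact result}
\label{sec:exact}

The term of $\cG[B]$ that is linear in $B$ carries an invariant color tensor of
rank three. Charge conjugation excludes $d^{abc}$, so the first two corrections
to Eq.~(\ref{GL}) have the form
\be
\langle u|\cG_{\alpha\beta}[B]|t\rangle\ \ni\
gB^b_\nu\,T^b\,\cG_{\alpha\beta;\nu}(u,t)
+\tfrac12\, g^2B^a_\mu B^b_\nu\,\cG^{ab}_{\alpha\beta;\mu\nu}.
\ee
Each factor $\Pi$ in Eq.~(\ref{fact}) supplies either an external ghost momentum
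or a background gluon. Collecting the terms of second order, with $u=t+r$, we
find
\begin{align}
\gh^{ab}_{\mu\nu}(q,r,p,t)={}&
\Big\{T^aT^b\big[\cG_{\mu\nu}(u)+\cG_{\mu\beta;\nu}(u,t)\,t_\beta
+s_\alpha\,\cG_{\alpha\nu;\mu}(s,u)\big]+\text{crossed}\Big\}\nonumber\\
&+s_\alpha t_\beta\,\cG^{ab}_{\alpha\beta;\mu\nu}\,,
\label{general}
\end{align}
where ``crossed'' means $(a,\mu,q)\leftrightarrow(b,\nu,r)$.

Let first $p\to0$, so that $u=-q$. By (A1) the terms containing $s_\alpha$
disappear, and
\be
\gh^{ab}_{\mu\nu}(q,r,0,t)=T^aT^b\big[\cG_{\mu\nu}(q)
+\cG_{\mu\beta;\nu}(-q,t)\,t_\beta\big]+\text{crossed}.
\label{onesoft}
\ee
Thus, one soft antighost already eliminates six of the eight color tensors of the
SU(3) vertex.

Next let $t\to0$ at fixed $q\neq0$. The second term in the bracket vanishes, again
by (A1). Since $\cG_{\mu\nu}(q)$ is symmetric and even in $q$, we arrive at
\be
\gh^{ab}_{\mu\nu}(q,-q,0,0)=\{T^a,T^b\}\,\cG_{\mu\nu}(q).
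\label{line}
\ee
By Eq.~(\ref{GL}) this is Eq.~(\ref{main}). Its transverse and longitudinal form
factors are
\be
\cT_\perp(q)=1+G(q),\qquad \cT_\parallel(q)=F^{-1}(q).
\label{TT}
\ee
The opposite order of limits gives the same answer.\footnote{The limits are taken
in sequence because of graphs such as
$\int_k s_\alpha t_\beta P_{\alpha\beta}(k)\Delta(k)D(k+s)D(k+t)$. With a massless
gluon this integral is homogeneous of degree zero. It vanishes when either momentum
does, but not when both are scaled to zero together. If $\Delta(0)$ and $F(0)$ are
finite, it vanishes in the joint limit as well.}

We add four comments.

({\it i}) The STI yields $\cT_\parallel$, but it cannot yield $\cT_\perp$. To see
this, introduce the Yang-Mills current and its contraction with $\Pi$,
\be
J_\alpha=[\Pi_\beta,[\Pi_\beta,\Pi_\alpha]],\qquad
E=\Pi_\alpha J_\alpha=J_\alpha\Pi_\alpha .
\label{JE}
\ee
The last equality is current conservation. The operator $E$ is covariant and
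vanishes at $B=0$, so adding it to $\cK$ preserves $F$ and every Abelian STI. At
first order, $J_\alpha=r^2P_{\alpha\nu}(r)\cB_\nu(r)$. Hence the addition of $E$
changes the left side of Eq.~(\ref{line}) by $\{T^a,T^b\}\,q^2P_{\mu\nu}(q)$.

({\it ii}) No expansion in $q$ was made, so Eq.~(\ref{line}) also holds if the
background legs carry massless poles. The limit $q\to0$ is independent of
direction precisely when $L(0)=0$. For infrared-finite $\Delta$ and $F$ this
condition is satisfied~\cite{ABPR}; see also Sec.~\ref{sec:sde}. Both form
factors then tend to $F^{-1}(0)$. The value found in~\cite{AFOP} is therefore not
displaced by such poles when it is approached along this line.

({\it iii}) The argument applies to any number of background gluons. With both
ghosts soft, each factor $\Pi$ must supply a gluon, and
\be
\gh^{a_1\ldots a_n}_{\mu_1\ldots\mu_n}(q_1,\ldots,q_n,0,0)
=\sum_{i\neq j}T^{a_i}\,\cG^{[ij]}_{\mu_i\mu_j}\,T^{a_j}.
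\ee
Here $\cG^{[ij]}$ is the coefficient of the other $n-2$ gluons in
$\langle -q_i|\cG[B]|q_j\rangle$.

Suppose in particular that the colors of the ghost, the antighost, and the gluons
$3,\ldots,n$ lie in the Cartan subalgebra. The generators of these gluons
annihilate the ghost color vectors, so only $\{i,j\}=\{1,2\}$ contributes. Let
these gluons now become soft. They form a constant commuting background, which is
a pure gauge and merely shifts momenta by $\cB$, as is familiar from finite
temperature~\cite{RSTW}. Under (A2) we obtain, for every $n$,
\be
\gh^{a_1\ldots a_n}_{\mu_1\ldots\mu_n}
=T^{a_1}T^{a_3}\cdots T^{a_n}T^{a_2}\,
\frac{\partial^{\,n-2}\,\cG_{\mu_1\mu_2}(q_2)}
{\partial q_{2\mu_3}\cdots\partial q_{2\mu_n}}+(1\leftrightarrow2).
\label{alln}
\ee

({\it iv}) There is a second line on which \bbcc\ is known, namely $q=r=0$. Under
(A2) the vertex there is built from $\delta_{\mu\nu}$ and $t_\mu t_\nu$. It is
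thus symmetric in $\mu,\nu$ and, by Bose symmetry, in $a,b$. It is consequently
determined by the constant backgrounds $B^a_\mu=e_\mu v^a$. These commute, so
$\cK=D^{-1}(t+\cB)$, and
\be
\gh^{ab}_{\mu\nu}(0,0,-t,t)=\tfrac12\{T^a,T^b\}\,
\frac{\partial^2D^{-1}(t)}{\partial t_\mu\partial t_\nu}.
\label{gluonline}
\ee
This relation amounts to two applications of the Ward identities
of~\cite{Patterns}. We record it for use in the next section.

\section{Completeness of the exact results}
\label{sec:complete}

We now ask whether the same identities fix the vertex anywhere else. Call a
functional $\cK[B]$ \emph{admissible} if it has the form of Eq.~(\ref{fact}) and
its kernel $\cG[B]$ is Hermitian, covariant under gauge transformations, Euclidean
motions, and charge conjugation, regular in the sense of (A1) and (A2), and equal
to Eq.~(\ref{GL}) at $B=0$. Two admissible functionals differ by
\be
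\delta\cK=\Pi_\alpha W_{\alpha\beta}[B]\,\Pi_\beta,\qquad W[0]=0 .
\label{deform}
\ee

({\it i}) Consider the polynomial
\be
W_{\alpha\beta}=J_\alpha\Pi_\beta+\Pi_\alpha J_\beta,\qquad
\delta\cK=E\,\Box+\Box\,E ,
\label{W}
\ee
multiplied by an arbitrary real constant. It has all the required properties.

The three independent momenta of the vertex span at most three dimensions, so
there is a unit vector $e$ orthogonal to all of them. Take
$\cB_\mu=e_\mu\beta(x)$, where $\beta$ is proportional to one generator $T^a$ and
is constant along $e$. On states with no momentum along $e$ we have
\be
e\cdot\Pi=\beta,\qquad J_\alpha=-e_\alpha\,\partial^2\beta,\qquad
E=-\beta\,(\partial^2\beta).
\ee
Since $E$ is already of second order, $\Box$ in Eq.~(\ref{W}) may be replaced by
$p^2$ or $t^2$. Therefore, with no sum over $a$,
\be
e_\mu e_\nu\,\delta\gh^{aa}_{\mu\nu}(q,r,p,t)=(p^2+t^2)\,(q^2+r^2)\,(T^a)^2 .
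\label{nogo}
\ee
The right side vanishes only for $p=t=0$ or $q=r=0$. On these two lines,
Eqs.~(\ref{line}) and~(\ref{gluonline}) hold for every admissible functional. We
conclude that \emph{all admissible functionals give the same \bbcc\ vertex at a
given kinematic point if and only if both ghosts or both gluons are soft there}.

({\it ii}) The nonlinear STI does not remove this freedom. Let $b$ be the
Nakanishi-Lautrup field, $A^*$ and $c^*$ the antifields, and $\Omega$ the BRST
partner of $B$. For the full effective action $\Gamma$, the linearized
Slavnov-Taylor operator is~\cite{GHQ,BQ}
\be
\mathsf S=\int\big[\Gamma_{A^*}\delta_Q+\Gamma_Q\,\delta_{A^*}
+\Gamma_{c^*}\delta_c+\Gamma_c\,\delta_{c^*}+b\,\delta_{\bar c}
+\Omega\,(\delta_B-\delta_Q)\big].
\ee
Let $\mathsf W$ generate background gauge transformations, and let $\mathsf F$ and
$\overline{\mathsf F}$ be the homogeneous parts of the ghost and antighost
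equations. With $\widehat D=i\Pi$, one has
$\mathsf F=\delta_{\bar c}+\widehat D\cdot\delta_{A^*}$, while
$\overline{\mathsf F}$ differentiates only with respect to $c$, $\Omega$, and $b$.
These operators satisfy~\cite{GHQ,BQ}
\be
\mathsf S^2=0,\qquad [\delta_b,\mathsf S]=\mathsf F,\qquad
\{\overline{\mathsf F},\mathsf S\}=\mathsf W,
\label{algebra}
\ee
and hence $\{\mathsf F,\mathsf S\}=[\mathsf W,\mathsf S]=0$. Define
\be
X=\int(A^*+\widehat D\bar c)_\alpha\,Y_{\alpha\beta}\,Q_\beta,\qquad
Y=W\,\cG^{-1},
\ee
where the inverse is a power series in $B$ and we take $1+G$ and $F^{-1}$ to be
nonzero.

The functional $X$ is annihilated by $\delta_b$, $\mathsf F$,
$\overline{\mathsf F}$, and $\mathsf W$. By Eq.~(\ref{algebra}), the variation
$\delta\Gamma=\mathsf SX$ is annihilated by these four operators and by
$\mathsf S$. It thus preserves all five identities to first order. Since
$Y[0]=0$, it vanishes for $B=\Omega=0$ and for $B=Q=0$. It therefore changes
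neither $G$ and $L$ nor any Green's function of the ordinary Landau gauge.

At $Q=\Omega=A^*=0$, only the term $\Gamma_{A^*}\delta_QX$ survives. To linear
order in $c$, $\Gamma_{A^*}=\cG\widehat Dc$, because Eqs.~(\ref{three})
and~(\ref{Gdef}) give
$\langle\cQ_\alpha\cM^{-1}\rangle\cK=(\cG-\delta)_{\alpha\beta}\Pi_\beta$. Hence
$\delta\cK$ is proportional to $\Pi Y\cG\Pi=\Pi W\Pi$, which is the deformation of
Eq.~(\ref{W}).

({\it iii}) Finally, consider the all-soft limit with $n>2$ background gluons. For
odd $n$ it vanishes whenever it exists, since no invariant tensor has an odd
number of Lorentz indices. For $n=2l+4$, with $l\geq0$, take
$W_{\alpha\beta}=\{\Box^l,[\Pi_\alpha,\Pi_\beta]\}$ and the constant background
$\cB_i=\kappa T^i$, $\cB_4=0$. Here $i=1,2,3$ labels an su(2) subalgebra with
Casimir operator $C$. At zero momentum $\Box=\kappa^2C$ commutes with the $T^i$,
and $T^i[T^i,T^j]T^j=C$, so that
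\be
\delta\cK=2\,\kappa^{n}\,C^{\,l+1}\neq0 .
\ee
Thus \bbcc\ is the only member of the family with a nonzero all-soft limit that
is fixed by the two-point functions through these identities.

\section{Soft-ghost limit of the SDE}
\label{sec:sde}

We next recover Eq.~(\ref{line}) from the SDE written with respect to the ghost
leg, which is the equation studied in~\cite{AFOP}. It is economical to keep the
background in all propagators and vertices and to expand at the end.

Let $I$ stand for the color, Lorentz index, and position of a quantum gluon, and
write $\cQ_\nu=Q_I\theta^I_\nu$. Let $\Delta_{JI}=\langle Q_JQ_I\rangle$, and let
$\Gamma^J$ be the 1PI ${\rm Q}\bar cc$ vertex in the background, so that
$\langle\cM^{-1}Q_I\rangle=-\cD\,\Gamma^J\cD\,\Delta_{JI}$. The second relation in
Eq.~(\ref{three}) becomes
\be
\cK=\Box-\Gamma^J\,\cD\,N_J,\qquad N_J=\Pi_\nu\theta^I_\nu\,\Delta_{JI}.
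\label{sde}
\ee
The \bbcc\ equation is the second derivative of Eq.~(\ref{sde}) with respect to
$B$. Each background gluon attaches to the dressed vertex, the ghost line, the
bare vertex, or the gluon line, and the last two possibilities are contained in
$N_J$.

The terms proportional to $1/\xi$ in the BFM Feynman rules need no separate
treatment. When the field $b$ is retained, $\xi$ enters only through the term
$\xi b^2/2$, and one may set $\xi=0$ from the start. The finite remainders of
those terms are then part of the $B$ dependence of $\Delta_{JI}$, which obeys the
gauge condition
\be
[\Pi_\nu,\theta^I_\nu]\,\Delta_{JI}=0 .
\label{transv}
\ee

({\it i}) In every graph of $\Gamma^J$ the antighost enters through
$\Pi_\mu\cQ_\mu$. Hence $\Gamma^J=\Pi_\mu H^J_\mu$. At $B=0$, $H^J_\mu$ reduces to
$gT^dH_{\mu\alpha}$, where $H_{\mu\alpha}$ is the ghost-gluon kernel, equal to
$\delta_{\mu\alpha}$ at tree level. For $p=0$, the dressed ${\rm Q}\bar cc$ vertex
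therefore vanishes, and the dressed ${\rm BQ}\bar cc$ vertex equals
\be
g^2\,T^aT^d\,H_{\mu\alpha}
\label{BQcc}
\ee
for arbitrary values of its other momenta. This replaces the Ward identity that
was used in~\cite{AFOP} at zero background momentum. In particular, all graphs
with no background gluon on the dressed vertex vanish.

({\it ii}) By Eq.~(\ref{transv}), $N_J=\theta^I_\nu\Delta_{JI}\Pi_\nu$. At order
$B^0$ this annihilates a ghost of zero momentum. All graphs with no background
gluon in $N_J$ therefore vanish at $t=0$. They include the graph that contains the
1PI five-point vertex.

({\it iii}) Only two gluons are available. One of them, say $(a,\mu,q)$, must
attach to the dressed vertex, and the other to $N_J$. At order $B^1$ and $t=0$,
\be
N_J\,|0\rangle=\theta^I_\nu\,\Delta^{B=0}_{JI}\,\cB_\nu\,|0\rangle ,
\label{N1}
\ee
which has color factor $T^dT^b$ and Lorentz factor $P_{\alpha\nu}(k)\Delta(k)$.

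The bare ${\rm BQ}\bar cc$ vertex accounts for $T^bT^d$ in Eq.~(\ref{N1}), and the
insertion on the gluon line accounts for the remainder $[T^d,T^b]$. These are the
graphs $(b_3)$ and $(a_7)$ of~\cite{AFOP}. After multiplication by
Eq.~(\ref{BQcc}), each has color factor $\tfrac12C_{\rm A}T^aT^b$. The dressed
${\rm BQQ}$ vertex has dropped out for all $q$.

({\it iv}) Adding the crossed graphs and renormalizing, we obtain
\begin{align}
\gh^{ab}_{\mu\nu}(q,-q,0,0)&=\{T^a,T^b\}
\big[Z_c\,\delta_{\mu\nu}-g^2C_{\rm A}\,I_{\mu\nu}(q)\big],\label{sdeline}\\
I_{\mu\nu}(q)&=\int_k H_{\mu\alpha}(q,-k-q,k)\,P_{\alpha\nu}(k)\,\Delta(k)\,D(k+q).
\label{I}
\end{align}
Here $\int_k=\int d^4k/(2\pi)^4$, and the arguments of $H$ refer to its antighost,
ghost, and gluon legs. We have used that $I_{\mu\nu}$ is symmetric and even in $q$.

It remains to identify the bracket in Eq.~(\ref{sdeline}). The kernel $H^J_\mu$ is
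the derivative of $\langle\cQ_\mu\cM^{-1}\rangle\cK$ with respect to
$\langle Q_J\rangle$. Varying the source of $Q_I$ therefore gives
\be
H^J_\mu\,\Delta_{JI}=\langle\cQ_\mu\cM^{-1}Q_I\rangle\,\cK
-\langle\cQ_\mu\cM^{-1}\rangle\,\cK\,\langle\cM^{-1}Q_I\rangle\,\cK .
\ee
Multiplying on the right by $\cD\,\theta^I_\nu$ and comparing with
Eq.~(\ref{Gdef}), we find
\be
\cG_{\mu\nu}(q)=Z_c\,\delta_{\mu\nu}-g^2C_{\rm A}\,I_{\mu\nu}(q),
\label{sdeG}
\ee
which is the known dynamical equation for $G$ and $L$~\cite{ABPR,ABP}. The
untruncated SDE thus reproduces both form factors of Eq.~(\ref{TT}) at every $q$.

At $q=0$ one has $H_{\mu\alpha}P_{\alpha\nu}=B_1(0,-k,k)P_{\mu\nu}$, where $B_1$ is
the classical form factor of the ghost-gluon vertex. The angular average of
$P_{\mu\nu}$ is $\tfrac34\delta_{\mu\nu}$. If the limit may be taken under the
integral, it follows that $L(0)=0$ and
\be
\cT_\perp(0)=\cT_\parallel(0)=Z_c-\tfrac34\,g^2C_{\rm A}
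\int_kB_1(0,-k,k)\,\Delta(k)\,D(k).
\label{allsoft}
\ee
This is the Euclidean form of the all-soft equation of~\cite{AFOP}.

\section{Truncation errors at finite momentum}
\label{sec:errors}

Equation~(\ref{TT}) supplies two exact functions with which an approximate vertex
can be compared. We use it first to test a standard construction, and then to
improve on it.

({\it i}) The gauge technique solves the STIs in terms of the propagator, as in
the vertex of Ball and Chiu~\cite{BC} and its two-photon
extensions~\cite{Ohta,EF}. For all $n$ at once, it amounts to the minimal
substitution $\cK_{\rm gt}=f(\Box)$, with $f(q^2)=q^2F^{-1}(q)$. According to the
Appendix, the vertex generated by any function $f(\Box)$ is
$T^aT^b\,\Phi_{\mu\nu}[f]+\text{crossed}$, where
\be
\Phi_{\mu\nu}[f]=f[s^2,t^2]\,\delta_{\mu\nu}
+f[s^2,u^2,t^2]\,(s+u)_\mu(u+t)_\nu .
\label{Phi}
\ee
Here $u=t+r$, and square brackets with several arguments denote divided
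differences.

For $s,t\to0$ the two coefficients become $F^{-1}(0)$ and
$[F^{-1}(q)-F^{-1}(0)]/q^2$. Hence
\be
\cT^{\rm gt}_\parallel(q)=F^{-1}(q),\qquad \cT^{\rm gt}_\perp(q)=F^{-1}(0).
\ee
The gauge technique passes the all-soft test exactly, but it freezes the
transverse form factor at its value at the origin. The relative error is
\be
\delta_\perp(q)=\left|1-\frac{F^{-1}(0)}{1+G(q)}\right| .
\label{err}
\ee

({\it ii}) To quantify Eq.~(\ref{err}) we take the values quoted in~\cite{AFOP},
namely $F(\mu)=1$, $F^{-1}(0)=0.344$, and $\alpha_s(\mu)=0.244$, at $\mu=4.3$~GeV.
Then $1+G(\mu)=1-L(\mu)$. The one-loop value $L=\alpha_sC_{\rm A}/8\pi=0.029$ gives
\be
\delta_\perp(\mu)\approx65\% .
\ee
This estimate depends little on $L$: any $L(\mu)$ between $0$ and $0.1$ gives an
error between $62\%$ and $66\%$.

({\it iii}) The defect can be removed. Set $\tau(q^2)=1+G(q)$ and
$\lambda(q^2)=q^2L(q)$, with $L(0)=0$, and define
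\be
\cK_\star=\Pi_\alpha\,\tau(\Box)\,\Pi_\alpha+\lambda(\Box).
\label{star}
\ee
This has the form of Eq.~(\ref{fact}), with
$\cG_{\alpha\beta}=\tau(\Box)\delta_{\alpha\beta}
+\Pi_\alpha\Box^{-1}L(\Box)\Pi_\beta$, which reduces to Eq.~(\ref{GL}) at $B=0$.
Being covariant, it satisfies all Abelian STIs for every $n$. Its \bbcc\ vertex,
in general kinematics, is
\begin{align}
\gh^{\star\,ab}_{\mu\nu}=T^aT^b\Big\{&\tau(u^2)\,\delta_{\mu\nu}
+\tau[u^2,t^2]\,t_\mu(u+t)_\nu+\tau[s^2,u^2]\,(s+u)_\mu s_\nu\nonumber\\
&+(s\cdot t)\,\Phi_{\mu\nu}[\tau]+\Phi_{\mu\nu}[\lambda]\Big\}+\text{crossed}.
\label{starvertex}
\end{align}
Only divided differences appear, so there are no kinematic singularities when
nonzero arguments coincide.

For $s,t\to0$ the braces tend to $\tau(q^2)\delta_{\mu\nu}+L(q)q_\mu q_\nu/q^2$.
For $s=u=t$ they equal
$\tfrac12\partial_\mu\partial_\nu[t^2\tau(t^2)+\lambda(t^2)]$. The vertex is thus
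exact on both lines, Eqs.~(\ref{line}) and~(\ref{gluonline}). Elsewhere it is a
model, and by Sec.~\ref{sec:complete} the identities considered there cannot make
it exact at any further point.

({\it iv}) Equation~(\ref{starvertex}) needs $L$ in addition to $F$. The two
truncations of~\cite{AFOP} would obtain the form factors from Eq.~(\ref{I}) with
$H_{\mu\alpha}=\delta_{\mu\alpha}$, and they incur errors of $47\%$ and $24\%$
already at $q=0$. We replace this approximation by the weaker one
\be
H_{\mu\alpha}(q,-k-q,k)\,P_{\alpha\nu}(k)=h(k)\,P_{\mu\nu}(k),
\label{hk}
\ee
where $h$ is an arbitrary function of the gluon momentum. It turns out that $h$,
$\Delta$, and $g$ can then be eliminated in favor of $F$.

With Eq.~(\ref{hk}), the integral in Eq.~(\ref{I}) is a convolution. Denote
Fourier transforms by a check, let $y_\mu=\rho\,n_\mu$ be the position, with
$n^2=1$, and set $\sigma=F^{-1}$. For $\rho>0$, Eq.~(\ref{sdeG}) reads
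\be
\check\cG_{\mu\nu}(y)=-\check D(\rho)\,w_{\mu\nu}(y),\qquad
w_{\mu\nu}=\phi\,n_\mu n_\nu+\psi\,(\delta_{\mu\nu}-n_\mu n_\nu),
\ee
where $w_{\mu\nu}$ is the transform of $g^2C_{\rm A}h\Delta P_{\mu\nu}$. We assume
that these functions are smooth for $\rho>0$ and that $\check D'\neq0$.

Transversality gives $\partial_\mu w_{\mu\nu}=0$. The relation
$q_\mu\cG_{\mu\nu}=q_\nu\sigma$ gives
$\partial_\mu\check\cG_{\mu\nu}=\partial_\nu\check\sigma$. These two conditions
become, respectively,
\be
\psi=\phi+\tfrac13\rho\,\phi',\qquad \phi=-\check\sigma'/\check D' .
\label{phi}
\ee
The first is the analog of the relation between longitudinal and transverse
correlations in isotropic turbulence~\cite{KH}. The traceless part of
$\check\cG_{\mu\nu}$ is therefore
\be
\tfrac13\,\rho\,\phi'\,\check D\,\big(n_\mu n_\nu-\tfrac14\delta_{\mu\nu}\big).
\label{traceless}
\ee
By power counting, a contact term at $y=0$ is proportional to $\delta_{\mu\nu}$
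and does not affect it. Transforming back with Eq.~(\ref{bochner}), we obtain
\be
L(q)=\frac{4\pi^2}{3q}\int_0^\infty\! d\rho\,\rho^3J_3(q\rho)\,\check D(\rho)\,
\frac{d}{d\rho}\!\left[\frac{\check\sigma'(\rho)}{\check D'(\rho)}\right],
\label{closure}
\ee
where $J_3$ is a Bessel function. Both $\check D$ and $\check\sigma$ are
determined by the ghost dressing function.

({\it v}) Suppose that the exact $F$ is used in Eq.~(\ref{closure}), and that
$G=F^{-1}-1-L$ is inserted in Eq.~(\ref{starvertex}). The longitudinal form factor
is then exact for all $q$, and the only error on the soft-ghost line is that of
$L$.

To characterize this error, split the true kernel as
$H_{\mu\alpha}=B_1(0,-k,k)\,\delta_{\mu\alpha}+\delta H_{\mu\alpha}$. At fixed $D$,
both sides of Eq.~(\ref{closure}) are linear in $H$, and they agree for the first
term. The error is therefore a linear functional of $\delta H_{\mu\alpha}P_{\alpha\nu}$
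alone, and this quantity vanishes at $q=0$. The entire dressing $B_1(0,-k,k)$ that
enters Eq.~(\ref{allsoft}), and that is neglected in both truncations
of~\cite{AFOP}, is accounted for exactly, whatever its size.

\section{Discussion and Conclusions}
\label{sec:conc}

We have extended the exact determination of the \bbcc\ vertex from the all-soft
point to arbitrary gluon momentum at vanishing ghost momenta. The transverse form
factor, which the Abelian STI does not determine, is the Kugo-Ojima combination
$1+G(q)$. The result follows both from the factorization of the ghost operator
and from the untruncated SDE, and it needs no regularity in the gluon momentum.
Together with the soft-gluon line, it is all that the identities of
Sec.~\ref{sec:complete} can fix.

The function $1+G$ also converts the conventional gluon propagator into the
background one, through $\widehat\Delta^{-1}=(1+G)^2\Delta^{-1}$~\cite{GHQ,ABP}.
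It is usually defined by means of composite operators. Equation~(\ref{main})
identifies it with a form factor of an ordinary BFM vertex.

For truncations, the lesson is that agreement in the all-soft limit is a weak
test. The gauge technique satisfies it and every Abelian STI, yet underestimates
the transverse form factor by a factor of almost three at $4.3$~GeV. The vertex of
Eq.~(\ref{starvertex}) is free of this defect, and it may be used where \bbcc\
enters other equations, such as that of the background three-gluon
vertex~\cite{Patterns}.

Our results are specific to the Landau gauge and rest on the regularity
assumptions of Sec.~\ref{sec:back}. The completeness statement concerns the
identities listed in Sec.~\ref{sec:complete}; we did not impose anti-BRST symmetry
on the deformation of the full effective action. Equation~(\ref{closure}) is exact
only for kernels of the form of Eq.~(\ref{hk}), and we have not evaluated it on
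lattice data. Comparing it with direct determinations of the Kugo-Ojima function
would measure how far the ghost-gluon kernel departs from that form.

\appendix
\section{Two formulas and a one-loop check}

Write $\Box=k^2+\{k_\mu,\cB_\mu\}+\cB_\mu\cB_\mu$, with $k=-i\partial$. Define
$f[x,y]=[f(x)-f(y)]/(x-y)$ and $f[x,y,z]=(f[x,y]-f[y,z])/(x-z)$. The terms of first
and second order in $\langle s|f(\Box)|t\rangle$ are
\be
f[s^2,t^2]\,(s+t)_\mu\cB_\mu
\qquad\text{and}\qquad
\Phi_{\mu\nu}[f]\,\cB_\mu(q)\cB_\nu(r).
\ee
For $f(x)=(z-x)^{-1}$ this is the Neumann series, whose products of resolvents
are the divided differences of $f$. The general case follows by linearity.
Equation~(\ref{starvertex}) results from inserting these terms into
Eq.~(\ref{star}) and taking zero, one, or two gluons from the outer factors $\Pi$.

The Fourier transform needed for Eq.~(\ref{closure}) is Bochner's
formula~\cite{SW} for a harmonic of degree two in four dimensions:
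\be
\int d^4y\,e^{-iq\cdot y}\,\chi(\rho)\Big(n_\mu n_\nu-\frac{\delta_{\mu\nu}}4\Big)
=-\Big(\frac{q_\mu q_\nu}{q^2}-\frac{\delta_{\mu\nu}}4\Big)\frac{4\pi^2}{q}
\int_0^\infty d\rho\,\rho^2J_3(q\rho)\,\chi(\rho).
\label{bochner}
\ee

At one loop, Eq.~(\ref{hk}) holds with $h=1$, and $\check D=1/(4\pi^2\rho^2)$. By
Eq.~(\ref{phi}), the expression in Eq.~(\ref{traceless}) is then the traceless
part of $\tfrac16\,y_\mu y_\nu\,\partial^2\check\sigma$. In momentum space, with
$x=q^2$, this gives
\be
L=\frac23\,\frac{d}{dx}\Big(x^2\,\frac{dF^{-1}}{dx}\Big)
\label{oneloop}
\ee
for any gluon propagator.

For a gluon of mass $m$, with $z=q^2/m^2$, the one-loop dressing function
is~\cite{TW}
\be
F^{-1}=\text{const}+\frac{\alpha_sC_{\rm A}}{16\pi}
\Big[\frac{(1+z)^3}{z^2}\ln(1+z)-z\ln z-\frac1z\Big].
\ee
Equation~(\ref{oneloop}) then yields
\be
L=\frac{\alpha_sC_{\rm A}}{12\pi}
\Big[\frac12-\frac1z+\frac{\ln(1+z)}{z^2}+z\ln\Big(1+\frac1z\Big)\Big].
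\ee
For $C_{\rm A}=3$ this agrees with the direct calculation of~\cite{ABP}, in units
where $m=1$. It vanishes at $z=0$ and tends to $\alpha_sC_{\rm A}/8\pi$ at large
$z$, which is the value used in Sec.~\ref{sec:errors}.

\end{document}
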